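# A short proof of consistency for the histogram estimator of beta-mixing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDonald, Shalizi and Schervish proposed estimating the $\beta$-mixing coefficients of a stationary time series by comparing two histograms of growing dimension. We give a short, self-contained proof that their estimator is risk consistent for every stationary $\beta$-mixing process. The proof centers each bin count at a conditional expectation given the distant past and computes one second moment. It needs no blocking, coupling or concentration inequality, and it assumes neither a density nor a mixing rate. The sample size must outgrow the number of bins in each of the two histograms. The original statement displays this condition only for the smaller histogram, and read that way it is false. We prove its conclusion for exactly those tuning sequences for which it is true.

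## 1 Introduction

Guarantees for statistical procedures on time series usually depend on how quickly the series forgets its past. A standard measure of this is the $\beta$-mixing coefficient $\beta(a)$, which records how far the past and the future are from independence when $a$ time steps separate them (see [3] for a survey). A bound involving $\beta(a)$ can be evaluated only if that number is known or can be estimated.

McDonald, Shalizi and Schervish [9, 10] introduced an estimator that uses a single sample path. It compares the histogram of pairs of separated blocks with the product of the histograms of single blocks. Their main theorem [10, Theorem 3] asserts consistency as the blocks lengthen and the bins shrink. The argument combines Yu's independent blocks [14], McDiarmid's inequality, a Taylor expansion in growing dimension, and an approximation argument based on the Hahn decomposition.

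Later work has used other estimators. Khaleghi and Lugosi [7] estimate the sum of the coefficients of an ergodic process, and the individual coefficients when that sum is finite. Yao [13] treats the corresponding sum for $\phi$-mixing. Grünewälder and Khaleghi [5] and Wolfer and Alquier [12] obtain rates for Markov processes. Both [5] and [7] report that they could not verify some of the claims in [10].

We return to the original estimator. Our proof rests on the observation that the histograms never need to be compared with densities. It is enough to compare empirical and true bin probabilities, which takes a second-moment calculation. Binning can only decrease total variation distance, and the loss vanishes in the limit by lower semicontinuity.

Section 2 defines the estimator, states the theorem, and explains the correction that the published statement needs. Section 3 bounds the error of a histogram of overlapping blocks, and Section 4 deduces consistency. These two sections contain the whole proof. Section 5 shows by example that the condition on the number of bins is necessary, and Section 6 concludes.

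## 2 Estimator and consistency results

Let $\mathbf X=\{X_t\}_{t\in\mathbb Z}$ be a strictly stationary sequence with values in a Borel set $\mathcal X\subseteq\mathbb R^q$. Write $\mathbf X_{i:j}=(X_i,\dots,X_j)$, and let $\sigma_{i:j}$ be the $\sigma$-field that this block generates. We observe $\mathbf X_{1:n}$.

### 2.1 Definitions

For probability measures $\mu$ and $\nu$, put $\|\mu-\nu\|_{TV}=\sup_C|\mu(C)-\nu(C)|$. On a finite set this equals both $\frac12\sum_w|\mu(w)-\nu(w)|$ and $\sum_w(\mu(w)-\nu(w))^+$.

**Definition 1 ($\beta$-mixing).** For an integer $a\ge1$, let $P_a$ be the joint law of $(\mathbf X_{-\infty:0},\mathbf X_{a:\infty})$, and let $Q_a$ be the product of its two marginals. Set
$$\beta(a)=\|P_a-Q_a\|_{TV}.$$
The process is *$\beta$-mixing* if $\beta(a)\to0$ as $a\to\infty$.

### 2.2 Constructing the estimator

Fix the lag $a$. Choose a block length $d=d_n$ and a partition of $\mathcal X$ into $b=b_n\ge2$ nonempty Borel bins. Let $B_n(x)$ be the bin containing $x$, and put $Y_t=B_n(X_t)$. With $N=n-2d-a+1$, define

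- $\widehat u$, the empirical distribution of the blocks $\mathbf Y_{i:i+d-1}$ for $1\le i\le n-d+1$;
- $\widehat p$, the empirical distribution of the pairs $(\mathbf Y_{i:i+d-1},\ \mathbf Y_{i+d+a-1:i+2d+a-2})$ for $1\le i\le N$.

Let $u$ and $p$ be the true laws of one block and of one pair. The estimator and its population version are
$$\widehat\beta^{d}(a)=\|\widehat p-\widehat u\otimes\widehat u\|_{TV},\qquad \beta_n(a)=\|p-u\otimes u\|_{TV}.$$

When the bins are cubes, dividing $\widehat u$ and $\widehat p$ by the bin volumes gives the histograms $\widehat f^d$ and $\widehat f_a^{2d}$ of [10]. The volumes cancel on integration, so
$$\widehat\beta^d(a)=\frac12\int\bigl|\widehat f_a^{2d}-\widehat f^d\otimes\widehat f^d\bigr|,$$
which is the definition used there.

### 2.3 Assumptions and main results

**Theorem 2.** *Let $\mathbf X$ be stationary and $\beta$-mixing. Suppose that, as $n\to\infty$,*

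*(i) $d_n\to\infty$;*

*(ii) $\operatorname{diam}B_n(x)\to0$ for each $x\in\mathcal X$;*

*(iii) $b_n^{2d_n}/n\to0$.*

*Then, for every $a\ge1$,*
$$\mathbb E\bigl|\widehat\beta^{d_n}(a)-\beta(a)\bigr|\to0 .$$
*In particular, $\widehat\beta^{d_n}(a)\to\beta(a)$ in probability.*

**Remarks on the published statement.** Theorem 3 of [10] assumes smooth densities on a bounded domain, normalized to the unit cube. It asserts convergence in probability when
$$nh_n^{d_n}\to\infty,\qquad d_nh_n\to0,\qquad d_n\to\infty,\qquad h_n\to0. \tag{1}$$
In that notation $\widehat f^d$ has $h^{-d}$ bins, so $b^d=h^{-d}$. The last two conditions in (1) give (i) and (ii). The first says that $\widehat f^d$ has $o(n)$ bins. Condition (iii) says the same of $\widehat f_a^{2d}$, namely $nh_n^{2d_n}\to\infty$.

If the first condition in (1) is applied to each histogram in its own dimension, then Theorem 2 contains the published theorem. It also dispenses with densities, smoothness, bounded support and the condition $d_nh_n\to0$. If that condition is imposed on $\widehat f^d$ alone, the published statement is false, as the next result shows.

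**Proposition 3.** *Let the $X_t$ be independent and uniform on $[0,1]^q$, so that $\beta(a)=0$, and let the bins be equal cubes. Suppose that $b_n^{d_n}/n\to0$ but (iii) fails. Then $\widehat\beta^{d_n}(a)$ does not tend to $0$ in probability. If $b_n^{2d_n}/n\to\infty$, it tends to $1$ in probability.*

The uniform process satisfies the smoothness assumptions of [10]. Hence, among the sequences allowed by (1), the published conclusion holds for all the processes considered there if and only if (iii) holds.

**Remarks on the choice of bins.** The partitions need not be nested, and the bins need not have equal size. For a finite alphabet one can use singletons. For unbounded data one can use a fine grid on a growing cube, with one further bin for the complement.

## 3 $L^1$ convergence of histograms

For independent data, the expected $L^1$ error of an empirical distribution on $J$ bins is at most $\sqrt{J/N}$. One bounds the variance in each bin and applies the Cauchy–Schwarz inequality (see, for example, [4]). For overlapping blocks of a $\beta$-mixing process, the closest result we know is due to Marton and Shields [8]. They prove almost sure convergence for a fixed finite alphabet of entropy rate $H$ and block lengths up to $(\log n)/(H+\epsilon)$. Here the alphabet grows with $n$, and we need to allow any $J=o(n)$.

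We keep the argument for independent data and add two familiar devices. To handle dependence, we subtract a conditional expectation given the distant past, as in Andrews's law of large numbers for mixingales [1]. To handle overlap, we use the period of a word, as in Guibas and Odlyzko [6]. Sorting words by period is also standard in Poisson approximation for word counts [11].

Let $S$ be a set of integers with $\{0,\dots,d-1\}\subseteq S\subseteq\{0,\dots,L\}$, and put
$$W_i=(Y_{i+s})_{s\in S}.$$
We call the $J=b^{|S|}$ possible values $w=(w_s)_{s\in S}$ *words*. In this section $N\geq 1$ is arbitrary, $p$ is the law of $W_1$, and $\widehat p$ is the empirical distribution of $W_1,\dots,W_N$.

**Theorem 4.** *For every integer $m\ge1$,*
$$\mathbb E\|\widehat p-p\|_{TV}\le\beta(m)+2\sqrt{\frac{L+m}{d}\cdot\frac JN}.$$

The divisor $d$ is what lets us reach $J=o(n)$. It arises because most words cannot recur quickly. Let $\tau(w)$ be the least $k\in\{1,\dots,d\}$ such that $w_{s+k}=w_s$ for all $0\le s<d-k$. The value $k=d$ always qualifies.

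**Lemma 5.** *If $W_i=W_j=w$ and $i<j$, then $j-i\ge\tau(w)$. Moreover,*
$$\sum_w\frac1{\tau(w)}\le\frac{4J}{d}.$$

*Proof.* Put $k=j-i$. If $k\ge d$, the first claim is immediate. Otherwise $w_{s+k}=Y_{i+k+s}=Y_{j+s}=w_s$ for $0\le s<d-k$, so $k\ge\tau(w)$.

If $\tau(w)=d-r$, then $r$ of the first $d$ letters of $w$ are determined by the preceding ones. There are therefore at most $Jb^{-r}\le J2^{-r}$ such words. Since $d\le(d-r)(r+1)$ for $0\le r<d$,
$$\sum_w\frac1{\tau(w)}\le J\sum_{r=0}^{d-1}\frac{2^{-r}}{d-r}\le\frac Jd\sum_{r\ge0}(r+1)2^{-r}=\frac{4J}d.\qquad\square$$

*Proof of Theorem 4.* Put
$$I_i(w)=I(W_i=w),\qquad \pi_i(w)=\mathbb E[I_i(w)\mid\sigma_{-\infty:i-m}],\qquad \xi_i(w)=I_i(w)-\pi_i(w).$$
Then $\pi_i$ is a random probability distribution on words, and
$$\|\widehat p-p\|_{TV}\le\frac1N\sum_{i=1}^N\|\pi_i-p\|_{TV}+\frac1{2N}\sum_w\Bigl|\sum_{i=1}^N\xi_i(w)\Bigr|. \tag{2}$$

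For the first term, let $A_w=\{\pi_i(w)>p(w)\}\in\sigma_{-\infty:i-m}$. Then
$$\mathbb E\|\pi_i-p\|_{TV}=\sum_w\bigl[\mathbb P(A_w\cap\{W_i=w\})-\mathbb P(A_w)\,\mathbb P(W_i=w)\bigr].$$
The right side is the difference between the joint and product laws of $(\mathbf X_{-\infty:i-m},\mathbf X_{i:\infty})$, evaluated on the disjoint union of the rectangles $A_w\times\{W_i=w\}$. By stationarity it is at most $\beta(m)$.

For the second term, fix $w$, drop it from the notation, and put $\ell=L+m$. Let $i\le j$. The variable $\xi_j$ has conditional mean zero given $\sigma_{-\infty:j-m}$, and $\pi_i$ is measurable with respect to this $\sigma$-field. Hence
$$\mathbb E[\xi_i\xi_j]=\mathbb E[I_i\xi_j]\le\mathbb E[I_iI_j].$$
If $j-i\ge\ell$, then $I_i$ is also $\sigma_{-\infty:j-m}$-measurable, so $\mathbb E[\xi_i\xi_j]=0$.

By Lemma 5, any $\ell$ consecutive times contain at most $\lceil\ell/\tau(w)\rceil$ occurrences of $w$. This is at most $2\ell/\tau(w)$, because $\ell\ge d\ge\tau(w)$. Therefore
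$$\mathbb E\Bigl(\sum_{i=1}^N\xi_i\Bigr)^2\le2\sum_{i=1}^N\mathbb E\Bigl[I_i\sum_{j=i}^{i+\ell-1}I_j\Bigr]\le\frac{4N\ell\,p(w)}{\tau(w)}.$$
By the Cauchy–Schwarz inequality, used twice, and Lemma 5, the second term of (2) has expectation at most
$$\sqrt{\frac\ell N}\,\sum_w\sqrt{\frac{p(w)}{\tau(w)}}\le\sqrt{\frac\ell N\sum_w\frac1{\tau(w)}}\le2\sqrt{\frac{\ell J}{dN}}.\qquad\square$$

## 4 Proofs of results in Section 2.3

We return to the notation of Section 2 and bound the estimation and approximation errors in turn. The first step is the triangle inequality, as in [10], but applied to bin probabilities.

**Lemma 6.** *If $N\ge1$, then for every integer $m\ge1$,*
$$\mathbb E\bigl|\widehat\beta^d(a)-\beta_n(a)\bigr|\le3\beta(m)+6\sqrt{\frac{2d+a+m}{d}\cdot\frac{b^{2d}}N}.$$

*Proof.* Changing one factor of the product measure at a time gives
$$\bigl|\widehat\beta^d(a)-\beta_n(a)\bigr|\le\|\widehat p-p\|_{TV}+2\|\widehat u-u\|_{TV}. \tag{3}$$
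Apply Theorem 4 to $\widehat u$ with $S=\{0,\dots,d-1\}$, and to $\widehat p$ with $S=\{0,\dots,d-1\}\cup\{d+a-1,\dots,2d+a-2\}$. In both cases we may take $L=2d+a$, there are at most $b^{2d}$ words, and at least $N$ terms are averaged. $\square$

The second step is the classical lower semicontinuity of total variation under weak convergence. A counterpart for nested dyadic partitions appears in [7].

**Lemma 7.** *Under (i) and (ii), $\beta_n(a)\to\beta(a)$.*

*Proof.* Regard $P_a$ and $Q_a$ as Borel measures on the separable metrizable product space $\mathcal X^T$, where $T=\{t\le0\}\cup\{t\ge a\}$. Choose a representative point in each bin. Let $\phi_n:\mathcal X^T\to\mathcal X^T$ replace each coordinate with index in $\{-d+1,\dots,0\}\cup\{a,\dots,a+d-1\}$ by the representative of its bin, and every other coordinate by one fixed point of $\mathcal X$.

By stationarity, the images of $P_a$ and $Q_a$ under $\phi_n$ are copies of $p$ and $u\otimes u$. Hence $\beta_n(a)\le\beta(a)$.

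By (i) and (ii), $\phi_n(\mathbf x)\to\mathbf x$ for every $\mathbf x$. So for each continuous $g:\mathcal X^T\to[0,1]$, bounded convergence gives
$$\beta_n(a)\ge\int g\circ\phi_n\,d(P_a-Q_a)\longrightarrow\int g\,d(P_a-Q_a).$$
The supremum of the last integral over $g$ is $\beta(a)$. Indeed, on a metric space every Borel set can be approximated from inside by closed sets $F$ in the finite measure $P_a+Q_a$ [2, Theorem 1.1], and the indicator of $F$ is the pointwise limit of the continuous functions $(1-k\operatorname{dist}(\cdot,F))^+$. Thus $\liminf\beta_n(a)\ge\beta(a)$. $\square$

*Proof of Theorem 2.* Since $b_n\ge2$, condition (iii) forces $d_n=O(\log n)$, so $N/n\to1$. Lemma 6 with $m=d_n$ gives
$$\mathbb E\bigl|\widehat\beta^{d_n}(a)-\beta(a)\bigr|\le3\beta(d_n)+6\sqrt{(3+a)\,\frac{b_n^{2d_n}}N}+|\beta_n(a)-\beta(a)|.$$
The three terms tend to zero by (i) and mixing, by (iii), and by Lemma 7, respectively. $\square$

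## 5 Performance in examples

Neither of the following examples is used in the proof of Theorem 2. The first proves Proposition 3, and the second concerns rates.

### 5.1 Independent uniform data

*Proof of Proposition 3.* Here $p=u\otimes u$ is uniform on $J=b^{2d}$ words. Since $b^d=o(n)$, we have $d=O(\log n)$, and Theorem 4 with $m=1$ and $L=d-1$ gives $\mathbb E\|\widehat u-u\|_{TV}\to0$.

Let $Z$ be the fraction of the $J$ words that are never observed. The triangle inequality gives
$$\widehat\beta^d(a)\ge\|\widehat p-p\|_{TV}-2\|\widehat u-u\|_{TV}\ge Z-2\|\widehat u-u\|_{TV}.$$
Since $Z\ge1-n/J$, the estimator tends to $1$ when $J/n\to\infty$.

In general, pass to a subsequence along which $J\ge cn$ for some $c>0$, and put $K=\lceil4/c\rceil$. Cut $\{1,\dots,N\}$ into $K$ intervals, each of length at most $\lceil N/K\rceil\le J/2$. Delete the last $L=2d+a-2$ indices of each interval. The words indexed by different trimmed intervals depend on disjoint sets of observations, so these $K$ groups are independent.

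By the union bound, a given word is absent from each group with probability at least $1/2$, and it occurs at a deleted index with probability at most $KL/J$. Thus $\mathbb EZ\ge2^{-K}-KL/J$, and $\liminf\mathbb E\widehat\beta^d(a)\ge2^{-K}$ along the subsequence. As the estimator is bounded, it cannot tend to $0$ in probability. $\square$

For a concrete case, take $q=1$, $d_n=\lceil\log\log n\rceil$ and $1/h_n=b_n=\lceil n^{2/(3d_n)}\rceil$. Then $b_n^{d_n}\sim n^{2/3}$ and all four conditions in (1) hold. Yet the estimator tends to $1$, while $\beta(a)=0$.

### 5.2 Markov processes

Let $\mathbf X$ be a Markov process of order at most $d$ on a finite alphabet, with $\beta(m)=O(\rho^m)$ for some $0<\rho<1$. Keep $d$ fixed and use singleton bins. The Markov property gives $\beta_n(a)=\beta(a)$ (see [3, Section 3]). Lemma 6 with $m=\lceil\log n/\log(1/\rho)\rceil$ then yields
$$\mathbb E\bigl|\widehat\beta^d(a)-\beta(a)\bigr|=O\bigl(\sqrt{\log n/n}\bigr).$$
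This is the rate $\sqrt{W(n)/n}$ stated in [10, Theorem 4], since the Lambert function satisfies $W(n)\sim\log n$.

For continuous data that statement fails, in line with the doubts expressed in [5]. Take independent uniform data with $q=d=1$, and use the stated bandwidths, of order $(W(n)/n)^{2/3}$ for $\widehat f^1$ and $(W(n)/n)^{4/5}$ for $\widehat f_a^2$. The first histogram converges to the uniform density in $L^1$, by Theorem 4. The second is supported on a set of area $O(n(W(n)/n)^{8/5})=o(1)$. The estimator therefore tends to $1$.

## 6 Discussion

The histogram estimator is consistent for every stationary $\beta$-mixing process once the blocks lengthen, the bins shrink, and the joint histogram has $o(n)$ bins. Two choices keep the proof short. Comparing bin probabilities removes the need to control density bias in growing dimension. Conditional centering costs only $\beta(m)$, whereas replacing $\mu$ blocks by independent copies costs $\mu\beta(m)$. We can therefore take $m=d_n$ however slowly the process mixes.

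Theorem 2 gives no rate, because its hypotheses do not control how fast $\beta(d_n)$ or $\beta(a)-\beta_n(a)$ vanishes. Lemma 6 gives an explicit bound on the estimation error when a bound on the mixing rate is available. Quantifying Lemma 7 would require further assumptions on the smoothness and the memory of the process.
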